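# The order and location of the phase transition in the Potts antiferromagnet on the Erdős–Rényi graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contucci, Dommers, Giardinà and Starr proved that the antiferromagnetic $q$-state Potts model on the sparse random graph has a phase transition, and bounded its critical temperature. We determine the order of this transition for every $q\neq4$ and every mean degree at which it occurs. It is of third order for $q=2,3$ and of second order for $q\ge5$. For $q\ge5$, and for $q=4$ with mean degree below $22.269\ldots$, it occurs strictly before the Kesten–Stigum point. As $q\to\infty$, the entropy bound gives its location asymptotically, uniformly in the temperature.

## 1. Introduction

Fix $q\ge2$ and $c,\beta\in(0,\infty)$. For ordered pairs $e=(a,b)\in[N]^2$, let $J_e$ be independent Poisson variables of mean $c/2N$. The quenched pressure

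$$p(\beta,c)=\lim_{N\to\infty}\frac1N\,\mathbb E\log\sum_{\sigma\in[q]^N}\exp\Big(-\beta\sum_{e=(a,b)}J_e\mathbf 1\{\sigma_a=\sigma_b\}\Big)$$

exists [1]. Put

$$w=1-e^{-\beta},\qquad \xi=1-\frac wq,\qquad x=\frac{w}{q-w},\qquad \nu=q-1 .$$

The annealed pressure is $\mathscr P=\log q+\frac c2\log\xi$. The gap $G=\mathscr P-p$ is nonnegative and nondecreasing in $c$ [1, Theorem 3.4]. Define

$$\beta_c(c)=\inf\{\beta:G(\beta,c)>0\},\qquad c_{\rm crit}(\beta)=\inf\{c:G(\beta,c)>0\}.$$

The Kesten–Stigum point $\beta_{\rm KS}(c)$, called $\beta^{\rm loc}_{RS}$ in [1], is the solution of $cx^2=1$. It is $\infty$ if $c\le\nu^2$. The annealed entropy is $\log q-cI/2$ and vanishes at $c=c_{\rm ent}(\beta)$, where

$$I=-\log\xi-\frac{\beta e^{-\beta}}{q\xi},\qquad c_{\rm ent}(\beta)=\frac{2\log q}{I}.$$

Finally, let $c_*=\big((18+\sqrt{226})/7\big)^2=22.269\ldots$

### Previous results

The main theorem of [1] gives $0<\beta_c\le\beta_{\rm KS}$, the entropy bound $c_{\rm crit}\le c_{\rm ent}$, and a second-moment lower bound. (We use the last two in the form given in [6], since the preprint of [1] has misprints in them.) The best later results are as follows.

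* **Variational formulas.** Coja-Oghlan, Krzakala, Perkins and Zdeborová [2] characterized $\beta_c$ by an infinite-dimensional optimization problem. Panchenko [3] proved the Mézard–Parisi formula for $p$. These works do not decide whether $\beta_c=\beta_{\rm KS}$, or how $p$ behaves near $\beta_c$.
* **Equality $\beta_c=\beta_{\rm KS}$.** This holds for $q=2$ [1], and for $q=3,4$ with $c$ large, by Mossel, Sly and Sohn [4]. For $q=3$ and all $c$ it follows from [2] and a recent reconstruction theorem of OpenAI [5].
* **Strict inequality.** For $q\ge4$, the inequality $\beta_c<\beta_{\rm KS}$ was known in parts of the parameter range [6, 7]. For reconstruction on trees, the Kesten–Stigum bound is not sharp when $q\ge5$, or when $q=4$ and $c<c_*$ [4, 9]. Reconstruction on the tree does not, however, imply $G>0$.
* **Many colours.** Banks, Moore, Neeman and Netrapalli [6] give $\frac{2\log\nu}{\nu x^2}\le c_{\rm crit}\le c_{\rm ent}$. As $q\to\infty$ with $\beta$ fixed, the ratio of these bounds tends to a number in $(1,2)$, which approaches $2$ as $\beta\to0$. Sharp asymptotics were known at and near zero temperature [10, 11], and for a dense Gaussian analogue [12].

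Physicists predict that the nature of the transition changes at $q=4$ [8, 13]. To my knowledge its order had not been established rigorously.

### New results

**Theorem 1.** *Fix $q$ and $c$ with $\beta_c<\infty$. The following hold as $\varepsilon\downarrow0$, with positive constants depending on $q$ and $c$.*

*(a) If $q\in\{2,3\}$, then $G(\beta_c+\varepsilon,c)\asymp\varepsilon^3$.*

*(b) If $q\ge5$, or if $q=4$ and $c<c_*$, then $\beta_c<\beta_{\rm KS}$ and $G(\beta_c+\varepsilon,c)\asymp\varepsilon^2$.*

*(c) If $q=4$ and $c\ge c_*$, then $\kappa\varepsilon^{5/2}\le G(\beta_c+\varepsilon,c)\le C\varepsilon^2$.*

In particular, the transition is of third order if and only if $q\le3$.

**Theorem 2.** *There is an absolute constant $q_0$ such that for all $q\ge q_0$ and all $\beta\in(0,\infty)$,*

$$(1-q^{-1/10})\,c_{\rm ent}(\beta)\le c_{\rm crit}(\beta)<c_{\rm ent}(\beta).$$

*Consequently, uniformly in $\beta$,*

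$$c_{\rm crit}(\beta)=\big(1+O(q^{-1/10})\big)\frac{2q\log q}{1-(1+\beta)e^{-\beta}}.$$

By [2, Theorem 1.3], $c_{\rm crit}$ is also the information-theoretic threshold of the disassortative stochastic block model. So Theorem 2 closes the constant-factor gap of [6] for that model. Proposition 6 below shows that detection is possible below the Kesten–Stigum threshold for every $q\ge5$ and every $\beta$. For $q=4$ it proves the half $c<c_*$ of a conjecture of Ricci-Tersenghi, Semerjian and Zdeborová [8] (see [4, Conjecture 1.3(III)]), at all degrees where the Kesten–Stigum point exists.

In case (c) we do not determine the exponent, nor whether $\beta_c=\beta_{\rm KS}$ for all $c\ge c_*$. Only the case $q=3$ of (a) uses the preprint [5].

## 2. Preliminaries

In Sections 2–6, $C$ and $\kappa$ denote positive constants. They may depend on $q$ and, locally uniformly, on $(\beta,c)\in(0,\infty)^2$.

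Write $\Lambda(y)=y\log y$ and $g_{ij}=q\mathbf 1\{i=j\}-1$. For $e=(a,b)$ let $g_e(\sigma)=g_{\sigma_a\sigma_b}$. Then

$$e^{-\beta\mathbf 1\{i=j\}}=\xi(1-xg_{ij}),\qquad I=q^{-2}\sum_{i,j}\Lambda(1-xg_{ij}).$$

On $\mathbb R^q$ use the inner product $\langle u,u'\rangle=q^{-1}\sum_iu_iu_i'$ and its norm $|\cdot|$. Let $V=\{u:\sum_iu_i=0\}$. Let $\Pi$ be the weakly compact set of mean-zero probability laws on $\{u\in V:u_i\ge-1\text{ for all }i\}$.

Given $\pi\in\Pi$, take independent $\gamma\sim{\rm Poisson}(c)$ and $u^1,u^2,\ldots\sim\pi$, and set

$$L_i=\prod_{k\le\gamma}(1-xu_i^k),\qquad L=\frac1q\sum_iL_i,\qquad D(\pi)=\mathbb E\Lambda(L).$$

For independent $u\sim\pi$ and $u'\sim\pi'$, set

$$K(\pi,\pi')=\mathbb E\Lambda(1-x\langle u,u'\rangle)=\sum_{k\ge2}\frac{x^k}{k(k-1)}\mathbb E\langle u,u'\rangle^k. \tag{1}$$

The series converges because $x\nu<1$. Here $\mathbb E\langle u,u'\rangle^k$ is the inner product of the $k$-th moment tensors of $\pi$ and $\pi'$. So $K$ extends to a positive semidefinite bilinear form. With $m(\pi)=\mathbb E|u|^2$, we have $\mathbb E\langle u,u'\rangle^2\ge m(\pi)^2/\nu$ when $\pi'=\pi$. Hence

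$$K(\pi,\pi)\ge\kappa\, m(\pi)^2,\qquad K(\pi,\pi')\le C\,m(\pi)m(\pi'). \tag{2}$$

Define

$$B(\pi)=D(\pi)-\frac c2K(\pi,\pi),\qquad \Delta(\beta,c)=\sup_{\pi\in\Pi}B(\pi)\ge0.$$

### Quoted results

Let $Q$ be the law of $J$. In the *planted model* $P$, first draw $\sigma^*$ uniformly from $[q]^N$. Then draw independent Poisson variables $J_e$ with means $\frac c{2N}(1-xg_e(\sigma^*))$.

**(A)** [2, Theorem 2.2] Under $P$, the mutual information between $\sigma^*$ and $J$ is $(cI/2-\Delta)N+o(N)$.

The substitution $\mu=(1+u)/q$ turns the functional of [2] into $\mathscr P+B$. The planted graph of [2] can be coupled with ours to differ in $O(1)$ edges on average, which does not affect the limit.

**(B)** (One-step interpolation bound; [1], and [3, Theorem 2.4] with $r=1$.) For $\pi\in\Pi$, independent $u,u'\sim\pi$ and $0<\zeta<1$,

$$-\zeta G\le\mathbb E\log\mathbb E[L^\zeta\mid\gamma]-\frac c2\log\mathbb E(1-x\langle u,u'\rangle)^\zeta .$$

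**(C)** ([14] for $q=2$; [5] for $q=3$.) Broadcast colours down a Poisson$(c)$ Galton–Watson tree, with uniform root colour and transition matrix $(1-xg_{ij})/q$. If $q\in\{2,3\}$ and $cx^2=1$, then the posterior of the root colour, given the tree and the colours at depth $r$, tends in probability to the uniform law as $r\to\infty$.

**(D)** (Chen [15, Theorem 1].) If $F$ is a convex Lipschitz function of a standard Gaussian vector, then $\lambda\mapsto\lambda^{-1}\log\mathbb Ee^{\lambda F}$, with value $\mathbb EF$ at $0$, is convex.

**(E)** (Standard concentration.) Let $F$ be a function of independent Poisson variables of total mean $O(N)$, which changes by $O(1)$ when one of them increases by one. It may also depend, with Lipschitz constant $O(\sqrt N)$, on an independent standard Gaussian vector. Then $\mathbb P(|F-\mathbb EF|>\eta N)\le Ce^{-\kappa\eta^2N}$ for $0<\eta\le1$.

### Two lemmas

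The first lemma is the quiet-planting argument of [2] in quantitative form; see also [16].

**Lemma 3.** *We have $G\ge\kappa\min(\Delta,1)^2$. If $\Delta=0$, then $G=0$.*

*Proof.* Let $W(\sigma)=\prod_e(1-xg_e(\sigma))^{J_e}$ and $\bar Z=q^{-N}\sum_\sigma W(\sigma)$. Then $N^{-1}\mathbb E_Q\log\bar Z\to-G$.

Given $\sigma^*=\sigma$, the planted graph has density $W(\sigma)e^{b(\sigma)}$ with respect to $Q$, where $b(\sigma)=\frac{cx}{2N}\sum_eg_e(\sigma)\ge0$. The $P$-expectation of the logarithm of this density is $cIN/2+O(1)$. So (A) says that the density $\mathcal Z=q^{-N}\sum_\sigma W(\sigma)e^{b(\sigma)}$ of $J$ satisfies $\mathbb E_P\log\mathcal Z=\Delta N+o(N)$.

The ratio $\bar Z/\mathcal Z\le1$ is the posterior mean of $e^{-b(\sigma^*)}$, and $\mathbb Eb(\sigma^*)=O(1)$. Jensen's inequality therefore gives $N^{-1}\mathbb E_P\log\bar Z\to\Delta$.

The bound in (E) holds for $\log\bar Z$ under $Q$, and under $P$ given $\sigma^*$. Changing one colour of $\sigma^*$ changes the conditional mean by $O(1)$. By Azuma's inequality, the bound also holds under $P$.

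Suppose $\Delta>0$. Let $\eta<\Delta/3$ and $\mathcal A=\{|N^{-1}\log\bar Z+G|\le\eta\}$. Then $Q(\mathcal A)\to1$, and

$$e^{-(G+\eta)N}Q(\mathcal A)\le P(\mathcal A)\le Ce^{-\kappa\min(\Delta,1)^2N}.$$

Letting $N\to\infty$ and then $\eta\to0$ proves the first claim.

Suppose $\Delta=0$, and let $\mathcal A=\{|\log\bar Z|\le\eta N\}$. Then

$$1-o(1)=P(\mathcal A,\ b(\sigma^*)\le\eta N)\le e^{2\eta N}Q(\mathcal A).$$

If $G>0$, this contradicts (E) for small $\eta$. ∎

Now let the points $u^k$ arrive at rate one during the time interval $[0,c]$. Then $L_i(t)$ and $L(t)$ are mean-one martingales. Let $\mathbb E^*$ denote expectation after tilting by $L$. Let $T_t\pi\in\Pi$ be the tilted law of

$$U_t=\big(L_i(t)/L(t)-1\big)_{i\le q},$$

and write $T=T_c$. This is the belief propagation map.

For a state $U$ and a new point $u$, put $v=-xu$ and $a=\langle U,v\rangle$. The new point multiplies $L$ by $1+a\ge e^{-\beta}$. Under $\mathbb E^*$ it arrives at rate $(1+a)\,\pi(du)$, and it changes $U$ by

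$$\delta=\frac{(1+U)(v-a)}{1+a}=v+O(|U||v|), \tag{3}$$

where products are coordinatewise. Note that $\int(1+a)\delta\,d\pi=0$.

**Lemma 4.** *(i) $\partial_cD(\pi)=K(\pi,T\pi)$.*

*(ii) The supremum defining $\Delta$ is attained, and every maximizer satisfies $T\pi=\pi$.*

*(iii) For $t\le c$, we have $m(T_t\pi)\le tx^2m(\pi)\big(1+C\sqrt{m(\pi)}\big)$.*

*Proof.* Adding a point $u$ changes $\Lambda(L)$ by $a\Lambda(L)+L\Lambda(1+a)$. The first term is linear in $u$, so it integrates to zero against any law in $\Pi$. Differentiating in the Poisson intensity gives (i). It also shows that the derivative of $B$ at $\pi$ in the direction $\pi'-\pi$ is $cK(\pi'-\pi,T\pi-\pi)$.

The continuous function $B$ has a maximizer $\pi$. Taking $\pi'=T\pi$ gives $K(T\pi-\pi,T\pi-\pi)\le0$. By (1), all moments of $T\pi$ and $\pi$ agree. This proves (ii).

By (3),

$$\frac d{dt}\mathbb E^*|U_t|^2=\mathbb E^*\!\int(1+a)|\delta|^2d\pi\le x^2m(\pi)\big(1+C\,\mathbb E^*|U_t|\big). \tag{4}$$

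Since $U_t$ is bounded, this gives $\mathbb E^*|U_t|^2\le Cm(\pi)$. Inserting this back into (4) gives (iii). ∎

## 3. A transition before the Kesten–Stigum point is of second order

**Proposition 5.** *If $\beta_c<\infty$, then $G(\beta_c+\varepsilon,c)\le C\varepsilon^2$ for small $\varepsilon>0$. If $\beta_c<\beta_{\rm KS}$, then also $G(\beta_c+\varepsilon,c)\ge\kappa\varepsilon^2$.*

*Proof.* The function $p$ is convex in $\beta$ and equals the smooth function $\mathscr P$ on $(0,\beta_c]$. Hence $p(\beta_c+\varepsilon)\ge\mathscr P(\beta_c)+\varepsilon\mathscr P'(\beta_c)$. This gives the upper bound.

Let $\beta'<\beta$ and $\theta=x(\beta')/x(\beta)<1$. Let $\pi$ be a maximizer at $\beta'$. At $\beta$, use the law of $\theta u$ with $u\sim\pi$. Compared with $\pi$ at $\beta'$, this leaves $D$ unchanged and multiplies the $k$-th term of (1) by $\theta^k$. Therefore

$$\Delta(\beta,c)\ge\Delta(\beta',c)+\frac c2(1-\theta^2)K_{\beta'}(\pi,\pi). \tag{5}$$

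In particular $\Delta$ is nondecreasing in $\beta$. By Lemma 3 it is positive for every $\beta>\beta_c$.

Suppose $\beta_c<\beta_{\rm KS}$. For $\beta'$ slightly above $\beta_c$ we have $cx(\beta')^2\le1-\kappa$, and $\pi$ is a fixed point of $T$ with $m(\pi)>0$. Lemma 4(iii) then forces $m(\pi)\ge\kappa$, uniformly as $\beta'\downarrow\beta_c$. By (2) and (5), $\Delta(\beta_c+\varepsilon,c)\ge\kappa\varepsilon$. Lemma 3 completes the proof. ∎

## 4. An expansion at the Kesten–Stigum point

**Proposition 6.** *Suppose $cx^2=1$. If $q\ge5$, or if $q=4$ and $c<c_*$, then $B(\pi)>0$ for some $\pi\in\Pi$.*

**Proposition 7.** *Suppose $\beta_{\rm KS}<\infty$. For small $\varepsilon>0$, we have $G(\beta_{\rm KS}+\varepsilon,c)\ge\kappa\varepsilon^3$. If $q=4$, then $G(\beta_{\rm KS}+\varepsilon,c)\ge\kappa\varepsilon^{5/2}$.*

Both follow from one family of trial laws. The computation is a free-energy counterpart of the moment expansions on trees in [4, 8, 9]. Until the proof of Proposition 7 we assume $cx^2=1$.

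### The trial laws

Define the tensors

$$\tau_{ijk}=\frac1q\sum_lg_{il}g_{jl}g_{kl}=g_{ij}g_{ik}-g_{jk},\qquad h_{ijkl}=g_{ij}g_{kl}+g_{ik}g_{jl}+g_{il}g_{jk}.$$

Let $\operatorname{Av}$ denote the average over independent uniform colour indices. The matrix $g/q$ is the projection onto $V$, so a product of $g$'s around a cycle has average $\nu$. Also $g_{ij}^2=\nu+(q-2)g_{ij}$. It follows that

$$\operatorname{Av}g^2=\nu,\qquad\operatorname{Av}\tau^2=\nu(q-2),\qquad\operatorname{Av}h^2=3\nu(\nu+2). \tag{6}$$

Put $\alpha=(1-x^2)\nu/(\nu+2)$. With probability $\alpha$, let $Y$ be uniform on the sphere $\{y\in V:|y|^2=\nu/\alpha\}$. Otherwise let $Y=0$. Then $\mathbb EY^{\otimes2}=g$ and $\mathbb EY^{\otimes4}=h/(1-x^2)$.

For small $s>0$, let $\pi_s$ be the law of $u=\sqrt s\,Y$ after tilting by the density $1+b\sqrt s\sum_iY_i^3$, where $b$ is a constant. The tilt does not change even moments. The mean of $u$ is a permutation-invariant vector of $V$, hence zero. So $\pi_s\in\Pi$.

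Every permutation-invariant symmetric $3$-tensor on $V$ is a multiple of $\tau$. For $q\ge3$, the tensor $\mathbb E[(\sum_iY_i^3)Y^{\otimes3}]$ is nonzero, because its diagonal entries sum to $\mathbb E(\sum_iY_i^3)^2>0$. For $q=2$ we have $\tau=0$. So we can choose $b$ such that

$$\mathbb Eu^{\otimes2}=sg,\qquad\mathbb Eu^{\otimes3}=\frac{3s^2}{1+x}\,\tau,\qquad\mathbb Eu^{\otimes4}=\frac{s^2}{1-x^2}\,h. \tag{7}$$

In general, $\mathbb Eu^{\otimes k}$ is $s^{\lceil k/2\rceil}$ times a tensor independent of $s$.

### Integer moments of $L$

For an integer $n\ge0$, the Poisson formula gives

$$\mathbb EL^n=\operatorname{Av}_{i_1,\dots,i_n}\exp\Big(\sum_{S\subseteq[n],\,|S|\ge2}c(-x)^{|S|}\,\mathbb E\prod_{a\in S}u_{i_a}\Big). \tag{8}$$

Expand the exponential and group products by the union of their sets $S$. This gives

$$\mathbb EL^n=1+\sum_{j=1}^4P_j(n)s^j+O_n(s^5), \tag{9}$$

where $P_j$ is a fixed linear combination of the $\binom nk$ with $2\le k\le2j$. In particular $\deg P_j\le8$ and $P_j(1)=0$.

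By (7), the terms with $|S|\le4$ in (8) sum to $sH+s^2(\rho_3A_3+\rho_4A_4)$, where

$$H=\sum_{|S|=2}g_{i_S},\quad A_3=3\sum_{|S|=3}\tau_{i_S},\quad A_4=\sum_{|S|=4}h_{i_S},\quad\rho_3=-\frac x{1+x},\quad\rho_4=\frac{x^2}{1-x^2}.$$

Each term in the exponent of (8) has mean zero in each of its indices. So terms with different $S$ are orthogonal, and sets with $|S|\ge5$ do not contribute before order $s^5$. The identity $g_{ij}g_{ik}=g_{jk}+\tau_{ijk}$ shows that the three-index and four-index components of $H^2$ are $2A_3$ and $2A_4$. Hence

$$\log\mathbb EL^n=\sum_{j=2}^4\frac{k_j}{j!}s^j+s^4\sum_{k=3}^4\Big(\rho_k+\frac{\rho_k^2}2\Big)\operatorname{Av}A_k^2+O_n(s^5), \tag{10}$$

where $k_j$ is the $j$-th cumulant of $H$. By (6),

$$\operatorname{Av}A_3^2=9\nu(q-2)\binom n3,\qquad\operatorname{Av}A_4^2=3\nu(\nu+2)\binom n4 .$$

A joint cumulant of the variables $g_{i_ai_b}$ vanishes if the corresponding multigraph is disconnected or has a cut vertex, because the variables then split into two independent groups. With two to four edges, the remaining multigraphs are a multiple edge, a triangle, a triangle with one doubled edge, and a four-cycle. Counting them gives

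$$\begin{aligned}
k_2&=\nu\tbinom n2,\qquad k_3=\nu(q-2)\tbinom n2+6\nu\tbinom n3,\\
k_4&=\nu(q^2-6q+6)\tbinom n2+36\nu(q-2)\tbinom n3+72\nu\tbinom n4 .
\end{aligned}$$

Comparing (9) and (10), we get $P_1=0$, $P_2=k_2/2$ and $P_3=k_3/6$. The polynomial $P_4$ is the $s^4$ coefficient of (10) plus $P_2^2/2$. This last term has zero derivative at $n=1$.

### Non-integer moments

For $\frac12\le\zeta<1$ let $\Lambda_\zeta(y)=(y-y^\zeta)/(1-\zeta)$, and let $\Lambda_1=\Lambda$. Then $\Lambda_\zeta''(y)=\zeta y^{\zeta-2}$. So the degree-nine Taylor polynomial of $\Lambda_\zeta$ at $1$ has bounded coefficients, and its error is at most $C(y-1)^{10}$ for all $y\ge0$. Both bounds are uniform in $\zeta\in[\frac12,1]$.

The quantity $\mathbb E(L-1)^k$ is the $k$-th forward difference of $n\mapsto\mathbb EL^n$ at $0$. Since $\deg P_j\le8$, (9) gives $\mathbb E(L-1)^{10}=O(s^5)$. Take the expectation of the Taylor polynomial and apply Newton's interpolation formula to each $P_j$. This yields, uniformly in $\zeta$,

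$$\mathbb E\Lambda_\zeta(L)=\sum_{j=2}^4\frac{P_j(\zeta)}{\zeta-1}s^j+O(s^5), \tag{11}$$

where the quotient means $P_j'(1)$ when $\zeta=1$. In particular,

$$\mathbb E\Lambda_\zeta(L)=\zeta\nu\Big(\frac{s^2}4+\frac{q-6+2\zeta}{12}s^3\Big)+O(s^4). \tag{12}$$

*Proof of Proposition 6.* By (1), (6) and (7),

$$\frac c2K(\pi_s,\pi_s)=\frac{\nu s^2}4+\Big(\frac{3\nu(q-2)x}{4(1+x)^2}+\frac{\nu(\nu+2)x^2}{8(1-x^2)^2}\Big)s^4+O(s^5). \tag{13}$$

With (12) at $\zeta=1$, this gives $B(\pi_s)=\nu(q-4)s^3/12+O(s^4)$. This settles $q\ge5$.

Let $q=4$. The derivatives of $\binom n2,\binom n3,\binom n4$ at $n=1$ are $\frac12,-\frac16,\frac1{12}$. So

$$P_4'(1)=-\frac78-9\Big(\rho_3+\frac{\rho_3^2}2\Big)+\frac{15}4\Big(\rho_4+\frac{\rho_4^2}2\Big).$$

Subtracting (13) from (11) gives

$$B(\pi_s)=\Big(-\frac78+\frac{9x}{2(1+x)}+\frac{15x^2}{8(1-x^2)}\Big)s^4+O(s^5)=\frac{-7+36x-14x^2}{8(1-x^2)}\,s^4+O(s^5).$$

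For $0<x<1/3$, the coefficient is positive exactly when $x>7/(18+\sqrt{226})$. Since $c=x^{-2}$, this is the condition $c<c_*$. ∎

*Proof of Proposition 7.* Construct $\pi_s$ at $\beta_{\rm KS}$. At $\beta=\beta_{\rm KS}+\varepsilon$, use the law of $\theta u$, where $u\sim\pi_s$ and $\theta=x(\beta_{\rm KS})/x(\beta)$. Then $1-\theta^2\ge\kappa\varepsilon$. The law of $L$ is unchanged, so (12) still holds. By (7),

$$\frac c2\,\mathbb E\Lambda_\zeta\big(1-x(\beta)\langle\theta u,\theta u'\rangle\big)=\frac{\zeta\theta^2\nu s^2}4+O(s^4).$$

Any $X\ge0$ of mean one satisfies $\mathbb EX^\zeta=1-(1-\zeta)\mathbb E\Lambda_\zeta(X)$. In (B), bound the first logarithm by $\log y\le y-1$, and expand the second. For $\zeta\in[\frac12,1)$ this gives

$$G\ge(1-\zeta)\,\nu\Big(\frac{1-\theta^2}4s^2+\frac{q-6+2\zeta}{12}s^3-Cs^4\Big).$$

Let $\eta>0$ be a small constant. The choice $\zeta=\frac12$, $s=\eta\varepsilon$ gives $G\ge\kappa\varepsilon^3$. For $q=4$, the choice $1-\zeta=s=\eta\sqrt\varepsilon$ gives $G\ge\kappa\varepsilon^{5/2}$. ∎

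## 5. The cubic upper bound

### Comparing the quenched and planted gaps

The next inequality bounds $G$ inside the low-temperature phase by the planted quantity $\Delta$. The idea is to replace the excess edges by Gaussian couplings, apply (D), and then change back to edges.

**Proposition 8.** *There is a constant $A=A(q,\beta)$, locally bounded in $\beta$, such that if $\Delta(\beta,c_0)=0$, then for all $\varepsilon>0$,*

$$G(\beta,c_0+\varepsilon)\le\Delta(\beta,c_0+A^2\varepsilon).$$

*Proof.* Let $q$ divide $N$. Call $\sigma$ *balanced* if it uses each colour $N/q$ times. Then $\sum_eg_e(\sigma)=0$ and $\sum_eg_e(\sigma)^2=\nu N^2$. Enlarge $Q$ by independent standard Gaussians $z_e$, and define

$$\mathcal L_{c,t}=\operatorname{Av}_{\sigma\text{ balanced}}W(\sigma)\exp\Big(\sqrt{t/N}\sum_ez_eg_e(\sigma)-\frac{t\nu N}2\Big).$$

This is the density, with respect to $Q$, of the following law $P'$. Draw a uniform balanced $\sigma^*$, draw the planted graph, and shift each $z_e$ by $\sqrt{t/N}\,g_e(\sigma^*)$.

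By symmetry under permutations of the vertices, the joint law of $(\mathcal L_{c,0},\mathcal L_{c,t})$ under $P'$ does not depend on $\sigma^*$. So (E) applies to their logarithms under both $Q$ and $P'$. Put

$$G_N(c,t)=-\frac1N\mathbb E_Q\log\mathcal L_{c,t},\qquad\Delta_N(c,t)=\frac1N\mathbb E_Q\Lambda(\mathcal L_{c,t})=\frac1N\mathbb E_{P'}\log\mathcal L_{c,t}.$$

*Step 1: the case $t=0$.* We have $\mathcal L_{c,0}\le N^C\bar Z$. The graphs under $P$ and $P'$ can be coupled to differ in $O(\sqrt N)$ edges on average. Therefore

$$G(\beta,c)\le G_N(c,0)+o(1),\qquad0\le\Delta_N(c,0)\le\Delta(\beta,c)+o(1). \tag{14}$$

In particular $\Delta_N(c_0,0)\to0$. The last paragraph of the proof of Lemma 3, with $\mathcal L_{c_0,0}$ in place of $\bar Z$ and $b=0$, then gives $G_N(c_0,0)\to0$. So $N^{-1}\log\mathcal L_{c_0,0}\to0$ in $Q$-probability.

*Step 2: exchanging edges and Gaussians.* Let $\bar g_e\in[-1,\nu]$ be the Gibbs average of $g_e$ for the weights in $\mathcal L_{c,t}$. Then $\sum_e\bar g_e=0$. Increasing $J_e$ by one multiplies $\mathcal L_{c,t}$ by $1-x\bar g_e$. Poisson differentiation and Gaussian integration by parts give

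$$\begin{aligned}
\partial_cG_N&=\frac1{2N^2}\sum_e\mathbb E_Q\big[-\log(1-x\bar g_e)-x\bar g_e\big],&\partial_tG_N&=\frac1{2N^2}\sum_e\mathbb E_Q\bar g_e^2,\\
\partial_c\Delta_N&=\frac1{2N^2}\sum_e\mathbb E_{P'}\big[\Lambda(1-x\bar g_e)+x\bar g_e\big],&\partial_t\Delta_N&=\frac1{2N^2}\sum_e\mathbb E_{P'}\bar g_e^2 .
\end{aligned}$$

Since $e^{-\beta}\le1-x\bar g_e\le2$, both brackets lie between $\bar g_e^2/A$ and $A\bar g_e^2$ for a suitable $A$. Thus $\partial_cG_N\le A\,\partial_tG_N$ and $\partial_t\Delta_N\le A\,\partial_c\Delta_N$. Set $t=A\varepsilon$. Integrating along line segments gives

$$G_N(c_0+\varepsilon,0)\le G_N(c_0,t),\qquad\Delta_N(c_0,t)\le\Delta_N(c_0+A^2\varepsilon,0). \tag{15}$$

*Step 3: Gaussian convexity.* Let $F=\log(\mathcal L_{c_0,t}/\mathcal L_{c_0,0})$. For fixed $J$, it is convex and Lipschitz in $z$, and $\mathbb E_ze^F=1$. So the convex function in (D) vanishes at $\lambda=1$, where its derivative is $\mathbb E_z[Fe^F]$. Comparing with the tangent line at $\lambda=1$ gives $-\mathbb E_zF\le\mathbb E_z[Fe^F]$. With $d\tilde Q=e^F\,dQ$, we obtain

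$$G_N(c_0,t)\le N^{-1}\mathbb E_{\tilde Q}F+o(1). \tag{16}$$

*Step 4: returning to the planted law.* Let

$$d_N=N^{-1}\mathbb E_{P'}F=\Delta_N(c_0,t)-\Delta_N(c_0,0)\ge0 .$$

We have $dP'=\mathcal L_{c_0,0}\,d\tilde Q$, and $J$ has the same law under $\tilde Q$ as under $Q$. So for $\eta,\eta'>0$,

$$\tilde Q\big(F>(d_N+\eta)N\big)\le Q\big(\mathcal L_{c_0,0}<e^{-\eta'N}\big)+e^{\eta'N}P'\big(F>(d_N+\eta)N\big).$$

For fixed $\eta$ and small $\eta'$, the right side tends to zero, by Step 1 and (E). Also $\mathbb E_{\tilde Q}e^F=\mathbb E_Qe^{2F}\le e^{t\nu N}$, so $F_+/N$ is uniformly integrable under $\tilde Q$. Hence

$$N^{-1}\mathbb E_{\tilde Q}F\le d_N+o(1)\le\Delta_N(c_0,t)+o(1).$$

Together with (14), (15) and (16), this proves the proposition. ∎

### The planted gap for two and three colours

**Proposition 9.** *Let $q\in\{2,3\}$. Then $\Delta=0$ on the curve $cx^2=1$. Near any point of this curve, $\Delta(\beta,c)\le C(c-x^{-2})^3$ whenever $c\ge x^{-2}$.*

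*Proof.* Let $\pi^{\rm id}$ be the law of $(g_{ij})_{i\le q}$ for a uniform colour $j$. By Bayes' rule, $T^r\pi^{\rm id}$ is the law of $q\mu-1$, where $\mu$ is the root posterior in (C). For any $\pi\in\Pi$, the law $T^r\pi$ arises in the same way when each colour $j$ at depth $r$ is observed only through a sample from $(1+u_j)\pi(du)$. Conditional Jensen gives $m(T^r\pi)\le m(T^r\pi^{\rm id})$.

By backward martingale convergence and continuity of $T$, the laws $T^r\pi^{\rm id}$ converge to a permutation-invariant fixed point $\pi^\infty$. Put

$$m=m(\pi^\infty)=\inf_rm(T^r\pi^{\rm id}).$$

Every fixed point $\pi$ has $m(\pi)\le m$. On the curve $cx^2=1$, (C) gives $m=0$, so $\Delta=0$ by Lemma 4(ii). As an infimum of continuous functions of $(\beta,c)$, the quantity $m$ tends to zero as $(\beta,c)$ approaches a point of the curve.

We now run the process $U_t$ with input $\pi^\infty$, near such a point.

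*Fourth moments.* Using (3) and $\int(1+a)\delta\,d\pi^\infty=0$, for any $\eta>0$,

$$\begin{aligned}
\frac d{dt}\mathbb E^*|U|^4&=\mathbb E^*\!\int(1+a)\big(|U+\delta|^4-|U|^4-4|U|^2\langle U,\delta\rangle\big)\,d\pi^\infty\\
&\le\mathbb E^*\!\int\big(|v|^4+C|U||v|^3+C|U|^2|v|^2\big)\,d\pi^\infty\\
&\le(1+\eta)x^4\,\mathbb E|u|^4+C_\eta m^2 .
\end{aligned}$$

The variable $U_c$ has the same law as $u$. Near our point, $cx^4$ is close to $x^2<1$. Taking $\eta$ small and integrating gives $\mathbb E|u|^4=O(m^2)$, and then $\mathbb E^*|U_t|^4=O(m^2)$. So the third absolute moments of $u$ and $U_t$ are $O(m^{3/2})$.

*Second moments.* The integrand in (4) equals

$$|(1+U)(v-a)|^2-a|v|^2+O(|U|^2|v|^3).$$

The middle term has mean zero because $\mathbb E^*U=0$. Permutation invariance gives $\mathbb Ev_iv_j=x^2m\,g_{ij}/\nu$. Hence

$$\int|(1+U)(v-a)|^2d\pi^\infty=\frac{x^2m}{\nu q}\sum_i(1+U_i)^2(\nu-2U_i+|U|^2)=x^2m\Big(1+\frac{q-4}\nu|U|^2+O(|U|^3)\Big).$$

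So $y(t)=\mathbb E^*|U_t|^2$ satisfies $y'=x^2m\big(1+\frac{q-4}\nu y\big)+O(m^{5/2})$, with $y(0)=0$ and $y(c)=m$. Integration gives a Poisson form of Sly's expansion [9]:

$$m=cx^2m+\frac{q-4}{2\nu}(cx^2m)^2+O(m^{5/2}).$$

Since $q<4$ and $m$ is small, $m\le C(c-c_0)$ for $c\ge c_0:=x^{-2}$.

*Conclusion.* Let $\pi$ be a maximizer at $(\beta,c)$. It is a fixed point, so $m(\pi)\le m$. Its value $B(\pi)$ at degree $c_0$ is at most $\Delta(\beta,c_0)=0$. By Lemma 4(i), Lemma 4(iii) and (2),

$$\Delta(\beta,c)\le\int_{c_0}^cK(\pi,T_t\pi)\,dt\le C(c-c_0)m^2\le C(c-c_0)^3.\qquad∎$$

## 6. Proof of Theorem 1

**(a)** Proposition 9, Lemma 3 and monotonicity in $c$ give $G=0$ whenever $cx^2\le1$. So $\beta_c=\beta_{\rm KS}$, and Proposition 7 gives the lower bound.

For the upper bound, put $\beta=\beta_c+\varepsilon$ and $c_0=x(\beta)^{-2}$. Then $0<c-c_0\le C\varepsilon$ and $\Delta(\beta,c_0)=0$. By Propositions 8 and 9,

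$$G(\beta,c)\le\Delta\big(\beta,c_0+A^2(c-c_0)\big)\le C\varepsilon^3 .$$

**(b)** If $\beta_{\rm KS}=\infty$, then $\beta_c<\beta_{\rm KS}$ by assumption. Otherwise, Proposition 6 gives a law $\pi$ with $B(\pi)>0$ at $\beta_{\rm KS}$. By continuity, $B(\pi)>0$ also at slightly smaller $\beta$. Lemma 3 then gives $\beta_c<\beta_{\rm KS}$. Now apply Proposition 5.

**(c)** The upper bound is in Proposition 5. The lower bound follows from Proposition 5 if $\beta_c<\beta_{\rm KS}$, and from Proposition 7 if $\beta_c=\beta_{\rm KS}$. ∎

## 7. Proof of Theorem 2

In this section $\ell=\log q$. All $O(\cdot)$ and $o(\cdot)$ terms refer to $q\to\infty$ and are uniform in $\beta$ and $\pi$. Let $\mathbb E_i$ denote expectation after tilting by $L_i$. Under $\mathbb E_i$, the points $u^k$ form a Poisson process of intensity $c(1+v_i)\pi(du)$, where $v=-xu$.

**The upper bound.** For $\pi=\pi^{\rm id}$ we have $\mathbb E_i\log L_i=cI$ and $K(\pi,\pi)=I$. Therefore

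$$B(\pi^{\rm id})=\frac{cI}2-\ell+\mathbb E_1\log\Big(1+\sum_{j\ne1}\frac{L_j}{L_1}\Big).$$

This is positive at $c=c_{\rm ent}$, hence also slightly below it. Lemma 3 gives $c_{\rm crit}<c_{\rm ent}$.

**The lower bound.** Put $\eta=q^{-1/10}$ and $c=(1-\eta)c_{\rm ent}$. By Lemma 3 and monotonicity of $G$ in $c$, it suffices to show that $B(\pi)\le0$ for every $\pi\in\Pi$. We cannot assume that $\pi$ is permutation invariant. Instead we split $B$ into one contribution per colour and show that each is nonpositive.

Let $f(y)=\Lambda(1-y)+y=\sum_{k\ge2}\frac{y^k}{k(k-1)}$, so that $f(w)=1-(1+\beta)e^{-\beta}$. Any random $X\in[0,1]$ of mean $1/q$ satisfies

$$\mathbb E\Lambda\Big(\frac{1-wX}\xi\Big)=\frac1\xi\sum_{k\ge2}\frac{w^k}{k(k-1)}\big(\mathbb EX^k-q^{-k}\big). \tag{17}$$

Taking $X$ Bernoulli gives $(1-\frac1q)\frac{f(w)}{q\xi}\le I\le\frac{f(w)}{q\xi}$. So the second statement of Theorem 2 follows from the first. Since $1-\eta^2\le1-1/q$ and $f(w)\ge w^2/2$, we also get

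$$\frac{cf(w)}{q\xi}\le\frac{2\ell}{1+\eta},\qquad\frac{cw^2}{q\xi}\le4\ell. \tag{18}$$

Write $\mu=(1+u)/q$, so that $1+v_i=(1-w\mu_i)/\xi$. Define

$$D_i=\mathbb E_i\log L,\qquad I_i=\mathbb E_i\log L_i=c\,\mathbb E\Lambda(1+v_i),\qquad C_{ij}=c\,\mathbb Ev_iv_j=\frac{cw^2}{\xi^2}\operatorname{Cov}(\mu_i,\mu_j).$$

Then $D(\pi)=q^{-1}\sum_iD_i$ and $\sum_jC_{ij}=0$. The Poisson formulas give

$$\mathbb E_iL_j=e^{C_{ij}},\qquad\mathbb E_i[L_j/L_i]=1,\qquad\operatorname{Var}_i(\log L_i)=c\,\mathbb E\big[(1+v_i)\log^2(1+v_i)\big]\le C_{ii}, \tag{19}$$

where we used $y\log^2y\le(y-1)^2$. Jensen's inequality gives $D_i\le I_i$. By (17) and (18), $I_i\le2\ell$.

Apply (17) with $X=\sum_i\mu_i\mu_i'$, where $\mu'$ is an independent copy of $\mu$. This gives $\frac c2K(\pi,\pi)=q^{-1}\sum_iK_i$, where

$$K_i=\frac{cq}{2\xi}\sum_{k\ge2}\frac{w^k}{k(k-1)}\sum_{i_2,\dots,i_k}\big(\mathbb E[\mu_i\mu_{i_2}\cdots\mu_{i_k}]-q^{-k}\big)^2 .$$

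The term with $k=2$ and $i_2=j$ equals $q\xi^3C_{ij}^2/(4cw^2)$. By Cauchy–Schwarz and (17), the terms with $i_2=\dots=i_k=i$ sum to at least $q\xi I_i^2/(2cf(w))$. So for large $q$, (18) gives

$$K_i\ge\frac1{17\ell}\sum_jC_{ij}^2, \tag{20}$$

$$K_i\ge(1+\eta)\frac{I_i^2}{4\ell}+\frac1{17\ell}\sum_{j\ne i}C_{ij}^2=I_i-\ell+\frac{(2\ell-I_i)^2+\eta I_i^2}{4\ell}+\frac1{17\ell}\sum_{j\ne i}C_{ij}^2 . \tag{21}$$

We claim that $D_i\le K_i$ for every $i$ when $q$ is large. Suppose instead that $D_i>K_i$.

*Step 1: $K_i$ is of order $\ell$.* If $C_{ij}\le\ell/2$ for all $j$, then by Jensen's inequality, (19) and (20),

$$D_i\le\frac1q\sum_j\big(e^{C_{ij}}-1-C_{ij}\big)\le\frac1{2\sqrt q}\sum_jC_{ij}^2\le K_i,$$

a contradiction. So some $C_{ij}$ exceeds $\ell/2$, and (20) gives $D_i>K_i\ge\ell/68$. Since also $K_i<D_i\le2\ell$, (20) gives $\sum_jC_{ij}^2\le34\ell^2$.

*Step 2: $I_i$ is close to $2\ell$.* The set $S=\{j:C_{ij}>1\}$ has at most $34\ell^2$ elements. We have

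$$L\le\max\Big(1,\frac{L_i}q\Big)\Big(\sum_{j\in S}\frac{L_j}{L_i}+\frac1q\sum_{j\notin S}L_j\Big).$$

By Jensen's inequality, (19) and $C_{ii}=O(\ell)$,

$$D_i\le\mathbb E_i(\log L_i-\ell)_++\log(34\ell^2+e)\le(I_i-\ell)_++O(\sqrt\ell).$$

As $D_i\ge\ell/68$, this forces $I_i>\ell$. Comparing with (21) gives

$$(2\ell-I_i)^2+\sum_{j\ne i}C_{ij}^2=O(\ell^{3/2}).$$

Hence $I_i=(2-o(1))\ell$, and $R=\sum_{j\ne i}L_j$ satisfies $\mathbb E_iR\le q^{1+o(1)}$.

*Step 3: a Chernoff bound.* For $0<r<1$ and $0<y\le1/\xi$, comparing second derivatives shows that

$$y^{1-r}-1-(1-r)(y-1)\le-r(1-r)\,\xi\,\big(\Lambda(y)-y+1\big).$$

Take $r=2/9$ and $y=1+v_i$. Then

$$\mathbb E_iL_i^{-2/9}=\exp\big(c\,\mathbb E[(1+v_i)^{7/9}-1]\big)\le e^{-14\xi I_i/81}=q^{-28/81+o(1)}.$$

Using $\log(1+y)\le\frac{11}2y^{2/11}$ and Hölder's inequality,

$$D_i-(I_i-\ell)=\mathbb E_i\log\Big(1+\frac R{L_i}\Big)\le\frac{11}2(\mathbb E_iR)^{2/11}\big(\mathbb E_iL_i^{-2/9}\big)^{9/11}\le q^{-10/99+o(1)}.$$

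On the other hand, (21) and $I_i>\ell$ give $K_i-(I_i-\ell)\ge q^{-1/10}\ell/4$. Since $10/99>1/10$, this contradicts $D_i>K_i$ for large $q$.

Therefore $B(\pi)=q^{-1}\sum_i(D_i-K_i)\le0$. ∎
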